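\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tU}{\widetilde U}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introiff}{Theorem~\ref{thm:iff}}
\newtheorem*{introwein}{Theorem~\ref{thm:wein}}
\newtheorem*{introobs}{Theorem~\ref{thm:obs}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

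\title{Weinstein complements of smoothed toric divisors in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which partial smoothings of the total toric divisor in a closed toric symplectic manifold have Weinstein complement. In dimension four, Acu, Capovilla-Searle, Gadbled, Marinkovi\'c, Murphy, Starkston and Wu showed that a centeredness condition on the Delzant polytope is sufficient. We extend this condition to every dimension and prove that it is necessary and sufficient. When it holds, we give an explicit Morse--Bott Weinstein handle decomposition, whose skeleton is the conic Lagrangian of a simplicial fan truncated by the polytope. When it fails, no small neighborhood of the divisor, of any shape, has a Liouville domain as its complement. As an example, we find a Lagrangian skeleton for the complement of a smooth anticanonical hypersurface in every toric Fano manifold.
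\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the Weinstein domains that can be read off from a moment polytope. The complement of the total toric divisor in a toric $2n$-manifold is a domain in $T^*T^n$. Smoothing some of the crossings of the divisor changes this complement, and two questions arise: when is the new complement Weinstein, and what are its handles? We answer both in every dimension.

Our starting point is the first main theorem of Acu, Capovilla-Searle, Gadbled, Marinkovi\'c, Murphy, Starkston and Wu \cite[Section 4]{A+}. To each vertex of a Delzant polygon they attach the ray spanned by the sum of its two primitive edge vectors. If the rays of the smoothed vertices pass through one interior point, they prove that the divisor has arbitrarily small neighborhoods with Weinstein complement, built from $D^*T^2$ and one $2$-handle per vertex. They also give obstructions for many non-centered polygons, coming from exactness and, for standard neighborhoods, from the criterion of Li and Mak \cite{LM}. The general converse is left open \cite[Section 6]{A+}.

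Let $(M,\omega)$ be a closed toric manifold of dimension $2n\ge4$ with Delzant polytope
\[
\Delta=\{x\in\R^n:\ell_i(x)\ge0,\ i=1,\dots,d\},\qquad \ell_i(x)=\la x,\nu_i\ra+c_i,
\]
where $\nu_i$ is the primitive inward normal of the facet $F_i$. The crossings of the total toric divisor lie over the \emph{ridges}, the faces $F_{ij}=F_i\cap F_j$ of codimension two.

\begin{definition}
Let $\cS$ be a set of ridges. The polytope $\Delta$ is \emph{$\cS$-centered} if it has an interior point $p$, called a \emph{center}, such that $\ell_i(p)=\ell_j(p)$ for all $F_{ij}\in\cS$.
\end{definition}

For $n=2$ the ray of the vertex $F_{ij}$ is $\{\ell_i=\ell_j\ge0\}$, so this is the condition of \cite{A+}.

An \emph{$\cS$-smoothing} is obtained by perturbing the local equations $z_1\cdots z_k=0$ of the crossings selected by $\cS$, followed by any isotopy through symplectic divisors (Definition~\ref{def:smoothing}). Its components may cross themselves. For $n=2$ every set of nodes can be smoothed. In general there is a combinatorial criterion for existence, and the smoothing is then unique up to isotopy (Proposition~\ref{prop:smoothing}). We do not assume that $M$ is monotone, or that the smoothing can be made within a linear system on the toric variety.

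\begin{introiff}
Let $D$ be any $\cS$-smoothing of the total toric divisor of $(M^{2n},\omega)$. The following are equivalent.
\begin{enumerate}
\item $\Delta$ is $\cS$-centered.
\item $D$ has arbitrarily small neighborhoods $N$ such that $(M\setminus N,\omega)$ is a Weinstein domain.
\item $D$ has arbitrarily small neighborhoods $N$ such that $(M\setminus N,\omega)$ is a Liouville domain.
\end{enumerate}
\end{introiff}

The Weinstein structure is explicit. Place the center at the origin, and view $M$ as a quotient of $\Delta\times T^n$. In Section~\ref{s:comb} we construct a simplicial fan $\Sigma$ from $(\Delta,\cS)$. For a cone $|\tau|$ with set of generators $\tau\subset\Z^n$, put
\[
\tau^\perp=\{\theta\in T^n: e^{i\la m,\theta\ra}=1\text{ for all }m\in\tau\}.
\]
Each $|\tau|\cap\Delta$ is a product of simplices, and we call its faces \emph{cells}.

\begin{introwein}
In the centered case, an $\cS$-smoothing and the Weinstein structure on its complement can be chosen so that the skeleton is exactly
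\[
\Lambda=\bigcup_{\tau\in\Sigma}(|\tau|\cap\Delta)\times\tau^\perp\subset M .
\]
The domain consists of $D^*T^n$ and one Morse--Bott handle of index $\dim\sigma$ for each cell $\sigma\ne\{0\}$. The core of this handle is the part of $\Lambda$ over the relative interior of $\sigma$.
\end{introwein}

For $n=2$ this skeleton is the torus with disks attached that appears in \cite{A+}. For a smooth anticanonical hypersurface in a toric Fano manifold, $\Sigma$ is the fan over a triangulation of the codimension two skeleton of $\Delta$ (Corollary~\ref{cor:fano}).

The necessity of centeredness comes from an obstruction that needs neither a torus action nor a standard neighborhood.

\begin{introobs}
Let $D$ be a divisor in a closed symplectic manifold $(M,\omega)$. If a sufficiently large compact subset of $M\setminus D$ lies inside a Liouville domain $W\subset M\setminus D$, then $[\omega]$ is Poincar\'e dual to a combination of the components of $D$ with strictly positive coefficients.
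\end{introobs}

There is related work in two directions. In dimension four, Hacking and Keating \cite{HK} and Li, Min and Ning \cite{LMN} relate log Calabi--Yau pairs to handlebodies and almost toric fibrations. In higher dimensions, Nguyen \cite{Ng} studies how smoothing affects the Weinstein complement of a positive divisor without triple intersections in a projective variety. The conic Lagrangians $\bigcup|\tau|\times\tau^\perp$ are due to Fang, Liu, Treumann and Zaslow \cite{FLTZ}. Following the topological work \cite{RSTZ}, Gammage and Shende \cite{GS}, Zhou \cite{Zh} and Ko\v zevnikov \cite{Ko} use them to compute skeleta of hypersurfaces and complete intersections in $(\C^*)^n$. Here the skeleton lies in the compact manifold and passes through its toric boundary.

We use several known ideas: tropical localization \cite{Mi,Ab}, potentials adapted to a triangulation \cite{Zh}, the degeneration of toric complex structures in \cite{BFMN}, and Giroux's criterion for a Liouville field to be gradient-like \cite{Gi}.

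\subsection*{Outline}
Section~\ref{s:div} shows that isotopic divisors have symplectomorphic complements. Section~\ref{s:smooth} constructs the smoothings. Section~\ref{s:comb} builds the fan and a convex function adapted to it, and Section~\ref{s:wein} uses them to construct the Weinstein structure. Section~\ref{s:obs} proves the obstruction. Section~\ref{s:ex} contains examples.

\section{Weinstein domains and symplectic divisors}\label{s:div}

\subsection{Background}
A Liouville domain in $(M,\omega)$ is a compact codimension zero submanifold $W$ with a primitive $\lambda$ of $\omega$ whose Liouville field $Z$, defined by $\iota_Z\omega=\lambda$, points outward along $\partial W$. It is Weinstein if $\partial W$ is a regular level of a function $\phi$ with $d\phi(Z)\ge c(|Z|^2+|d\phi|^2)$ for some $c>0$. As in \cite{A+}, $\phi$ is Morse or Morse--Bott. The skeleton is the union of the stable manifolds of the critical points.

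Fix a compatible almost complex structure $J$ and put $\alpha=d\phi+i\lambda$. Then $d\phi(Z)$ is a fixed positive multiple of $|\alpha^{1,0}|^2-|\alpha^{0,1}|^2$. Hence, as in \cite{Gi}, $Z$ is gradient-like if
\begin{equation}\label{eq:giroux}
|\alpha^{0,1}|\le\tfrac12|\alpha^{1,0}|.
\end{equation}
Where $\alpha^{0,1}=0$, we have $Z=\nabla\phi$.

\begin{definition}
A \emph{divisor} $D\subset M$ is the image of an immersion $Y\to M$ of a closed manifold of codimension two, such that the sheets through each point are transverse and all sheets are complex for some $\omega$-tame almost complex structure. Its \emph{components} are those of $Y$. An \emph{isotopy} is a smooth family of such immersions.
\end{definition}

See \cite{FMZ} for the general theory of normal crossing symplectic divisors. Ours arise as follows. Let $\tU\to M$ be a local diffeomorphism, and consider a smooth section of a complex line bundle on $\tU$ with compact zero set $Y$. For $q\in M$, let $g_1,\dots,g_k$ be the germs of the section at the points of $Y$ above $q$, viewed as functions near $q$. We call the section \emph{positive} if at every $q$
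\begin{equation}\label{eq:pos}
\Big|\sum\zeta_a\bar\partial g_a\Big|<\Big|\sum\zeta_a\partial g_a\Big|\qquad\text{for all }\zeta\in\C^k\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:pos}
The zero set of a positive section defines a divisor.
\end{lemma}

\begin{proof}
The graph of a complex linear bundle map $\beta:\Lambda^{1,0}\to\Lambda^{0,1}$ of norm less than one is the bundle of $(1,0)$-forms of a tame almost complex structure. By \eqref{eq:pos}, near each $q$ there is such a $\beta$ with $\beta(\partial g_a)=\bar\partial g_a$ along $\{g_a=0\}$ for every $a$. These conditions are convex, so a partition of unity gives a global $\beta$. For the resulting structure the $dg_a$ are complex linear and independent at $q$.
\end{proof}

\subsection{Complements of isotopic divisors}
An isotopy can change the symplectic angles between sheets, so it need not extend to an ambient symplectic isotopy. We use Moser's argument with a Lipschitz vector field instead.

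\begin{prop}\label{prop:moser}
Isotopic divisors in a closed symplectic manifold have symplectomorphic complements.
\end{prop}

\begin{proof}
A family of normal crossing immersions is induced by a smooth ambient isotopy, as one sees by patching local vector fields. We may therefore fix $D$ and consider cohomologous symplectic forms $\omega_t$ for which all intersections of sheets are symplectic. The construction below depends smoothly on $t$, which we suppress.

Let $D^k$ be the set of points on at least $k$ sheets. Let $d_k$ be the distance to $D^k$, or the diameter of $M$ if $D^k=\emptyset$. Call a Lipschitz $1$-form $\beta$ on $M$ \emph{$k$-good} if:
\begin{itemize}
\item on $M\setminus D^k$ it is smooth, $d\beta=-\dot\omega$, and $|\nabla^j\beta|\le C_jd_k^{1-j}$ for all $j\ge1$;
\item at each point of $D^k$, its $\omega$-dual vector is tangent to every sheet.
\end{itemize}
A smooth primitive of $-\dot\omega$ is $(n+1)$-good.

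Suppose $\beta$ is $(k+1)$-good, with $k\ge1$. Let $\mathcal N$ be the symplectic normal bundle of the immersed manifold of $k$-fold intersections. The section $\beta|_{\mathcal N}$ of $\mathcal N^*$ is Lipschitz and vanishes over $D^{k+1}$. By transversality of the sheets it is $O(d_{k+1})$. Choose a regularized distance $\varrho$, which is smooth off $D^{k+1}$, comparable to $d_{k+1}$, and satisfies $|\nabla^j\varrho|\le C_jd_{k+1}^{1-j}$ \cite[Chapter VI, Theorem 2]{St}. By transversality again, for small $\eta$ the exponential map embeds
\[
\{v\in\mathcal N_q:\ q\in D^k\setminus D^{k+1},\ |v|<\eta\varrho(q)\}.
\]
On this tube put $h(\exp_qv)=\chi\big(|v|/\eta\varrho(q)\big)\,\beta_q(v)$, where $\chi=1$ near $0$ and $\chi=0$ on $[\frac12,\infty)$. Extend $h$ by zero. Then $|\nabla^jh|\le C_jd_{k+1}^{2-j}$, so $dh$ is Lipschitz and vanishes on $D^{k+1}$. The form $\beta-dh$ annihilates $\mathcal N$, and $d_k\le d_{k+1}$. Thus $\beta-dh$ is $k$-good.

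By induction there is a $1$-good form. Its dual vector field is Lipschitz, tangent to all sheets, and smooth off $D$. Its flow preserves $D$ and pulls $\omega_t$ back to $\omega_0$ on $M\setminus D$.
\end{proof}

\section{Smoothing the total toric divisor}\label{s:smooth}

\subsection{Toric conventions}
Let $\mu:M\to\Delta$ be the moment map. We regard functions on $\Delta$ as functions on $M$. Put $F_I=\bigcap_{i\in I}F_i$. For a point or face $F$ of $\Delta$, put $A(F)=\{i:F\subset F_i\}$. For a face $F$, let $M_F=\mu^{-1}(F)$ and let $T_F\subset T^n$ be the subtorus fixing it. We write $D_i=M_{F_i}$.

The manifold $M$ is a reduction of $\C^d$ with $|z_i|^2=2\ell_i$, and $\omega=\sum dx_k\wedge d\theta_k$ over the interior of $\Delta$. For $m\in\Z^n$, the function $z^m=\prod z_i^{\la m,\nu_i\ra}$ has argument $\la m,\theta\ra$. For a vertex $V$, requiring $z_l>0$ for $l\notin A(V)$ makes $(z_i)_{i\in A(V)}$ a Darboux chart.

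Each smooth convex function $\Psi$ on $\Delta$ determines an invariant compatible complex structure $J_\Psi$ on $M$. It makes $M$ the toric variety of $\Delta$, with characters $e^{\la m,\nabla\Psi\ra}z^m$ \cite{Abr}.

\subsection{Smoothable sets of ridges}
Smoothing merges the sheets through a point into groups, so we always assume that $\cS$ is \emph{closed}: if three facets meet and two of their pairwise intersections lie in $\cS$, then so does the third. Then the relation $F_{ij}\in\cS$ partitions each $A(F)$ into classes, which we call the \emph{blocks} of $F$. A block is \emph{active} if it has at least two elements. A \emph{clique} is a subset with at least two elements of a block of some face.

For a clique $I$ and a facet $F_k$ meeting $F_I$, put
\[
e^I_k(m)=\begin{cases}\la m,\nu_k\ra+1&\text{if $I\cup\{k\}$ is a clique,}\\ \la m,\nu_k\ra&\text{otherwise.}\end{cases}
\]
For a vertex $V\in F_I$, define $m_{I,V}\in\Z^n$ by $e^I_k(m_{I,V})=0$ for all $k\in A(V)$. Thus $-m_{I,V}$ is the sum of the primitive edge vectors at $V$ that leave a facet in the block containing $I$. For $n=2$ it is the ray vector of \cite{A+}.

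If $[V,V']$ is an edge in $F_I$, then $m_{I,V'}-m_{I,V}$ is orthogonal to the normals of the facets containing that edge. It is therefore a multiple of $V'-V$.

\begin{definition}
The set $\cS$ is \emph{smoothable} if all these multiples are nonnegative.
\end{definition}

For $n=2$ every set is closed and smoothable. For a face $F\subset F_I$, put
\[
B_{I,F}=\{m_{I,V}:V\text{ a vertex of }F\},\qquad B_I=B_{I,F_I},\qquad B=\bigcup_IB_I .
\]
The set $B_{I,F}$ depends only on $F$ and its block containing $I$. We call the elements of $B$ \emph{monomials}.

\begin{lemma}\label{lem:nef}
Let $\cS$ be smoothable, let $m\in B_{I,F}$, and let $F_k$ meet $F$. Then $e_k^I(m)\ge0$, with equality if and only if $m\in B_{I,F\cap F_k}$.
\end{lemma}

\begin{proof}
Write $m=m_{I,V}$ with $V\in F$. Follow an edge path in $F$ from $V$ to $F\cap F_k$ along which $\ell_k$ strictly decreases. At each step, either $m_{I,\cdot}$ is unchanged or $e^I_k(m_{I,\cdot})$ strictly decreases. The final value is zero. This proves the inequality and one implication. The other holds by definition.
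\end{proof}

\subsection{Existence and uniqueness of smoothings}
Take $\delta>0$ so small that, for each $x\in\Delta$, the facets with $\ell_i(x)\le\delta$ have a common point. Put $A^\delta(x)=\{i:\ell_i(x)<\delta\}$ and $U_i=\{\ell_i<\delta\}\subset M$. Form $\tU$ from the disjoint union of the $U_i$ by gluing $U_i$ to $U_j$ along their overlap whenever $F_{ij}\in\cS$. This is a manifold with a local diffeomorphism to $M$. Its points above $q$ correspond to the blocks of $A^\delta(\mu(q))$.

The copies $D_i\subset U_i$ form a compact divisor $\tD\subset\tU$, whose crossings are exactly those to be smoothed. Let $\mathcal L=\mathcal O(\tD)$. We regard its sections as functions with simple poles along $\tD$, so that $1$ is the section with zero set $\tD$. As a smooth bundle, $\mathcal L$ does not depend on $\Psi$. Each active block of a face $F$ gives a lift of $M_F$ to $\tU$.

\begin{definition}\label{def:smoothing}
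A \emph{smoothing datum} is a choice of $J_\Psi$ and a compactly supported smooth section $s$ of $\mathcal L$ such that:
\begin{enumerate}
\item[(i)] $\bar\partial s$ vanishes at the singular points of $\tD$;
\item[(ii)] for each face $F$ and each set of its active blocks, the pullbacks of $s$ to $M_F$ by the corresponding lifts are jointly transverse to zero.
\end{enumerate}
Let $Y_\epsilon$ be the zero set of the section $1+\epsilon s$. An \emph{$\cS$-smoothing} is a divisor isotopic to $Y_\epsilon\to M$ for some datum and all small $\epsilon>0$.
\end{definition}

Suppose $\cS$ is smoothable. For $m\in B$, let $O_m\subset\Delta$ be the union of the sets $\{\ell_i<\delta,\ \ell_j<\delta\}$ over the cliques $\{i,j\}$ with $m\in B_{ij}$. At a point $x\in O_m$, all the pairs that occur lie in one block $I$ of $A^\delta(x)$. Indeed, a second pair $\{k,l\}$ has $\la m,\nu_k\ra=-1$, while $e^{ij}_k(m)\ge0$. We say that $m$ \emph{belongs to $I$ at $x$}. This defines a lift of $\mu^{-1}(O_m)$ to $\tU$.

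If $\chi_m$ has compact support in $O_m$, then $\chi_mz^m$ is a smooth section of $\mathcal L$ on this lift, by Lemma~\ref{lem:nef}. We extend it by zero.

\begin{prop}\label{prop:smoothing}
A smoothing datum exists if and only if $\cS$ is smoothable. In that case:
\begin{enumerate}
\item Suppose $\chi_m=1$ near every $F_{ij}$ with $m\in B_{ij}$. For $b$ in a nonempty Zariski open subset of $\C^B$, independent of $\Psi$, a datum is given by
\begin{equation}\label{eq:datum}
s=\sum_{m\in B}b_m\chi_me^{\la m,\nabla\Psi\ra}z^m .
\end{equation}
\item For any datum, $1+\epsilon s$ is positive for small $\epsilon>0$. All $\cS$-smoothings are isotopic.
\item The components of an $\cS$-smoothing have homology classes $\sum_{i\in P}[D_i]$, where $P$ runs over a partition of $\{1,\dots,d\}$ that does not separate $i$ from $j$ when $F_{ij}\in\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
Over an edge $[V,V']\subset F_I$, a datum restricts to a holomorphic section that is nonzero at the two fixed points. So $\mathcal L$ has nonnegative degree on this sphere. The section $z^{m_{I,V}}$ shows that $m_{I,V'}-m_{I,V}$ is this degree times the primitive vector from $V$ toward $V'$. Hence $\cS$ is smoothable.

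(1) Consider a point in the lift of $\mu^{-1}(\operatorname{relint}F)$ given by an active block $I$. If it lies in the lift of $\mu^{-1}(O_m)$, Lemma~\ref{lem:nef} gives two possibilities. Either the section $z^m$ vanishes there, or $m\in B_{I,F}$ and $\chi_m=1$ nearby. This proves (i). It also shows that on this orbit $s$ is the Laurent polynomial with exponents $B_{I,F}$ and coefficients $b_m$. Distinct blocks of $F$ use disjoint sets of coefficients. Bertini's theorem on each orbit gives (ii).

(2) Let $\epsilon\to0$ and $q\to q_\infty$, with $\mu(q_\infty)$ in the relative interior of $F$. Along a subsequence, the points of $Y_\epsilon$ above $q$ correspond to a fixed set of blocks $I$ of $F$. Choose holomorphic coordinates near $q_\infty$ with $D_j=\{X_j=0\}$. The equations are $g_I=X^I+\epsilon s_I$, where $X^I=\prod_{j\in I}X_j$. Along a further subsequence,
\[
\frac{dg_I(q)}{|dX^I(q)|+\epsilon}\longrightarrow\xi_I'+t_I\,ds_I(q_\infty),\qquad |\xi'_I|+t_I=1,
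\]
where $\xi'_I$ is a combination of the $dX_j$ with $j\in I$.

If $t_I>0$, then $|dX^I|=O(\epsilon)$. So $I$ is active and $|s_I(q)|=|X^I|/\epsilon\to0$. By (i), all the limits are therefore of type $(1,0)$. They are independent: restricting a linear relation to $TM_F$ and using (ii) removes the terms with $t_I>0$, and the remaining terms involve disjoint sets of variables. This proves \eqref{eq:pos} for small $\epsilon$, uniformly over compact families of data.

It remains to connect any two data. We may take a common $\delta$. If $s,s'$ are data for the same $\Psi$, then (ii) fails for $(1-t)s+ts'$ only on a proper algebraic subset of $t\in\C$, which a path can avoid. Formula \eqref{eq:datum} connects different choices of $\Psi$.

(3) For small $\epsilon$, $Y_\epsilon$ lies in a regular neighborhood of $\tD$. The class of a component is thus a combination of the $[D_i]$, whose coefficients are intersection numbers with normal disks. Over a large compact connected part of $D_i\setminus\operatorname{Sing}\tD$, the manifold $Y_\epsilon$ is a graph. So $[D_i]$ has coefficient one in the component containing that graph, and zero in the others. Near a generic point over $F_{ij}\in\cS$ the section $s$ is nonzero. There $Y_\epsilon=\{X_iX_j=\epsilon\}$ in suitable smooth coordinates, which joins the graphs over $D_i$ and $D_j$.
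\end{proof}

\section{Combinatorics of centered Delzant polytopes}\label{s:comb}

In this section and the next, $\cS$ is smoothable and the origin is a center. Thus $c_i>0$, and $c_i$ takes a single value $c_I$ on each block or clique $I$.

\subsection{The fan}

\begin{lemma}\label{lem:vertex}
Let $I_1,\dots,I_r$ be distinct active blocks of a face $F$, and let $m_a\in B_{I_a,F}$. Then $y=\sum c_{I_a}m_a$ lies in the face $G=F_{I_1\cup\dots\cup I_r}$. If $y\in F_k$, then $I_a\cup\{k\}$ is a clique for exactly one $a$, and $e_k^{I_b}(m_b)=0$ for all $b$.
\end{lemma}

\begin{proof}
Let $F_k$ meet $G$. Since $\cS$ is closed, at most one $I_a\cup\{k\}$ is a clique. If one is, then $\ell_k(y)=\sum_bc_{I_b}e_k^{I_b}(m_b)$. Otherwise $\ell_k(y)$ is this sum plus $c_k$. By Lemma~\ref{lem:nef}, the terms of the sum are nonnegative, and they vanish for $k\in A(G)$. The facets meeting $G$ cut out $G$ in its affine span, so both claims follow.
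\end{proof}

For $m\in B$, define $c(m)>0$ by $c(m)m\in\partial\Delta$, and abbreviate $A(m)=A(c(m)m)$. The case $r=1$ of the lemma shows that $A(m)$ is a clique with $c_{A(m)}=c(m)$. Together with Lemma~\ref{lem:nef}, it gives, for every clique $I$,
\begin{equation}\label{eq:home}
m\in B_I\iff I\subset A(m).
\end{equation}
We have $\la m,\nu_k\ra=-1$ for $k\in A(m)$. For other $k$ we have $c(m)\la m,\nu_k\ra+c_k>0$, so by integrality
\begin{equation}\label{eq:poles}
\la m,\nu_k\ra\ge0\qquad\text{if }k\notin A(m)\text{ and }c_k\le c(m).
\end{equation}

\begin{definition}\label{def:fan}
Fix $h^0:B\to\R$ with values linearly independent over $\Q$. Let $\Sigma$ consist of the subsets $\tau\subset B$ for which there are a face $F$ and a vector $v^0\in\R^n$ with the following property. Each $m\in\tau$ lies in $B_{I,F}$ for an active block $I$ of $F$, and maximizes $\la\cdot,v^0\ra-h^0$ on $B_{I,F}$. The nonempty sets $\tau\cap B_{I,F}$ are the \emph{groups} of $\tau$. We write $|\tau|$ for the cone spanned by $\tau$.
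\end{definition}

The groups do not depend on $F$, because $m,m'\in\tau$ lie in the same group if and only if $A(m)\cap A(m')\ne\emptyset$. One direction is \eqref{eq:home}. For the other, if they lie in different groups then $c(m)m+c(m')m'\in\Delta$ by Lemma~\ref{lem:vertex}, whereas a common index $k$ would make $\ell_k$ negative there.

The definition of $\Sigma$ is made face by face. The next lemma uses \eqref{eq:poles} to find a single height function for all of it. Given $h:B\to\R$, put $l_m(v)=\la m,v\ra-h(m)$. Call $T\subset B$ \emph{tight} if there is a $v$ with $l_m(v)\le0$ on $B$ and $l_m(v)=0$ on $T$.

\begin{lemma}\label{lem:height}
For a suitable large $Q$, the function $h(m)=h^0(m)+Q^{1/c(m)}$ is positive and has these properties. Every $\tau\in\Sigma$ is tight. Tight sets are linearly independent. A vector has at most one expression as a nonnegative combination of monomials with tight support.
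\end{lemma}

\begin{proof}
Let $\tau,F,v^0$ be as in Definition~\ref{def:fan}. In each active block $I$ of $F$ choose a pair $I'=\{i_I,j_I\}$. Let $G$ be the face cut out by all these pairs. Subtract a large multiple of $\sum_{k\in A(F)}\nu_k$ from $v^0$. By Lemma~\ref{lem:nef}, the elements of $\tau\cap B_{I,F}$ now maximize $\la\cdot,v^0\ra-h^0$ on the larger set $B_{I',G}$. Adding multiples of the $\nu_{i_I}$, we make all these maxima zero. Put
\[
v=v^0-\tfrac12\sum_IQ^{1/c_I}(\nu_{i_I}+\nu_{j_I}).
\]
Then $l_m(v)=\la m,v^0\ra-h^0(m)-E(m)$, where
\[
E(m)=Q^{1/c(m)}+\tfrac12\sum_IQ^{1/c_I}\la m,\nu_{i_I}+\nu_{j_I}\ra .
\]

Suppose $A(m)$ contains one of the pairs $I'$. Its term cancels $Q^{1/c(m)}$, and the other terms are nonnegative by \eqref{eq:home} and Lemma~\ref{lem:nef}. Either $m\in B_{I',G}$ and $E(m)=0$, or $E(m)\to\infty$ as $Q\to\infty$.

Otherwise the clique $A(m)$ contains at most one of the chosen indices. By \eqref{eq:poles}, the coefficient of $Q^{1/c(m)}$ in $E(m)$ is at least $\frac12$, and all higher powers of $Q$ have nonnegative coefficients. Again $E(m)\to\infty$. Hence $\tau$ is tight for large $Q$.

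For all but countably many $Q$, the values of $h$ are independent over $\Q$. A rational relation $\sum a_mm=0$ on a tight set gives $\sum a_mh(m)=0$, so it is trivial.

Finally, suppose $x=\sum a_mm=\sum a'_mm$ with nonnegative coefficients and tight supports. Let $v$ witness tightness of the first support. Then $\sum a'_mh(m)\ge\la x,v\ra=\sum a_mh(m)$, and equality holds by symmetry. So both supports lie in the independent set $\{m:l_m(v)=0\}$, and $a=a'$.
\end{proof}

Thus the cones $|\tau|$ form a simplicial fan. A point of its support $|\Sigma|$ has unique coordinates $t_m(x)\ge0$ with $x=\sum t_m(x)c(m)m$. If $x\in|\tau|$, $\gamma=\tau\cap B_{I,F}$ is a group and $i\in I$, then $\ell_i(x)=c_I(1-\sum_{m\in\gamma}t_m)$. With Lemma~\ref{lem:vertex}, this gives
\[
|\tau|\cap\Delta=\Big\{x\in|\tau|:\ \sum_{m\in\gamma}t_m\le1\text{ for every group }\gamma\Big\},
\]
a product of simplices.

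A \emph{cell} is a face of one of these polytopes. We write a cell as $\sigma=(\tau,\Theta)$. Here $\tau$ is the set of $m$ with $t_m>0$ on the relative interior $\sigma^\circ$, and $\Theta$ is the set of \emph{saturated} groups, those with $\sum_\gamma t_m=1$ on $\sigma$. A cell $(\tau',\Theta')$ is a face of $(\tau,\Theta)$ exactly when $\tau'\subset\tau$ and each group in $\Theta$ contains one in $\Theta'$. Let $E_\sigma$ be the smallest face of $\Delta$ containing $\sigma$.

\begin{lemma}\label{lem:cell}
Let $\sigma=(\tau,\Theta)$. The blocks of $E_\sigma$ are all active and correspond bijectively to the saturated groups. For $k\in A(E_\sigma)$ and $m\in\tau$, we have $k\in A(m)$ if the block of $k$ corresponds to the group of $m$, and $\la m,\nu_k\ra=0$ otherwise.
\end{lemma}

\begin{proof}
Let $F$ be as in Definition~\ref{def:fan}. The blocks of $F$ that carry saturated groups lie in $A(E_\sigma)$, in distinct blocks of $E_\sigma$. Choose any one monomial from each saturated group. The sum $y$ of the corresponding points $c(m)m$ is a vertex of $\sigma$. Lemma~\ref{lem:vertex}, applied to $y$ and $k\in A(E_\sigma)$, gives the bijection and the claim for saturated groups. If $m$ lies in an unsaturated group, then $y+c(m)m$ is also in $\sigma$, so $\la m,\nu_k\ra=0$.
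\end{proof}

\subsection{A convex function adapted to the fan}

\begin{lemma}\label{lem:psi0}
There is a smooth $\psi_0:\R^n\to\R$ with positive definite Hessian such that the functions $y^0_m=l_m(\nabla\psi_0)$ satisfy
\[
y^0_{m'}(x)>y^0_m(x)\qquad\text{whenever }x\in|\Sigma|\cap\Delta,\quad t_{m'}(x)\ge\tfrac1n,\quad t_m(x)=0 .
\]
\end{lemma}

\begin{proof}
For small $\eta>0$, let $\psi_0$ be the Legendre transform of $\eta\sum_me^{l_m(v)/\eta}+\frac\eta2|v|^2$. Let $x\in|\Sigma|\cap\Delta$, and put $x_m=c(m)t_m(x)$, $v=\nabla\psi_0(x)$ and $\rho_m=e^{l_m(v)/\eta}$. Then $x=\sum\rho_mm+\eta v$. It suffices to prove that $\rho_m-x_m\to0$ uniformly as $\eta\to0$.

The vector $v$ maximizes
\[
\sum_m\big(x_ml_m(v)-\eta e^{l_m(v)/\eta}\big)-\tfrac\eta2|v|^2 .
\]
Each term is uniformly bounded above. Since $h>0$, the value at $0$ is uniformly bounded below. So each term is bounded below at the maximum, which gives $\eta v\to0$ and $\limsup l_m(v)\le0$.

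Take a sequence with $\eta\to0$ along which $x$ converges and each $\rho_m$ converges in $[0,\infty]$. Let $T$ be the set of $m$ with nonzero limit. Then $l_m(v)\to0$ for $m\in T$. The piecewise linear convex function $\sum_B\max(l_m,0)+\sum_T|l_m|$ thus has infimum zero. It attains its infimum, so $T$ is tight. By Lemma~\ref{lem:height}, the limits of the $\rho_m$ are finite and equal to those of the $x_m$.
\end{proof}

Let $C$ bound all $|y^0_m|$ on $\Delta$, and fix $H>8nC$. Choose a smooth nonincreasing $\vartheta:\R\to[0,1]$ with $\vartheta(0)=1$ and $\vartheta=0$ on $[1,\infty)$. Put $a_i=\vartheta(\ell_i/\delta)$ and
\[
\psi=\psi_0+H\sum_i\int_{\ell_i}^\infty\vartheta(t/\delta)\,dt,\qquad y_m=l_m(\nabla\psi)-\tfrac32H .
\]
The Hessian of $\psi$ is positive definite. Let $x\in\overline{O_m}$, and let $I$ be the block of $\{i:\ell_i(x)\le\delta\}$ that meets $A(m)$. Then at $x$
\begin{equation}\label{eq:y}
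y_m=y^0_m+H\Big(\sum_{i\in I}a_i-\frac32-\sum_{k\in A^\delta(x)}e^I_k(m)\,a_k\Big),\qquad e_k^I(m)\ge0 .
\end{equation}

Call $m$ and $m'$ \emph{rivals} at $x\in O_m\cap O_{m'}$ if they belong to the same block at $x$. This condition is locally constant. Call $m$ \emph{dominant} at $x\in O_m$ if $y_m(x)\ge0$ and $y_m(x)\ge y_{m'}(x)$ for all its rivals. Let $K_m$ be the set of points where $m$ is dominant.

\begin{prop}\label{prop:dom}
For all sufficiently small $\delta$ the following hold.
\begin{enumerate}
\item If $m$ is dominant at $x$ and belongs to $I$, then $e_k^I(m)=0$ for all $k\in A(x)$. If a block $I$ of $A^\delta(x)$ has $|I\cap A(x)|\ge2$, then some $m$ belonging to $I$ has $y_m(x)>0$.
\item The monomials dominant at $x$ form an element of $\Sigma$, whose groups are the classes of rivals. Declaring a group saturated when $y_m(x)>0$ on it defines a cell $\sigma(x)$.
\item Each $K_m$ is compact, and $\sigma(x')$ is a face of $\sigma(x)$ for $x'$ near $x$.
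\item If $x$ lies in a cell $\sigma$, then $\sigma(x)$ is a face of $\sigma$.
\item For each cell $\sigma$, there is exactly one point $x_\sigma\in\Delta$ in the affine span of $\sigma$ with $\sigma(x_\sigma)=\sigma$. It lies in $\sigma^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) and (2). Let $V$ be a vertex of $F_{A^\delta(x)}$. Let $F^*$ be the face cut out by the indices with $a_i(x)\ge1/(4n)$; these include $A(x)$. For an active block $I$ of $A^\delta(x)$, the monomial $m_{I,V}$ belongs to $I$, and the last sum in \eqref{eq:y} vanishes for it. This proves the second claim of (1).

Let $m$ be dominant and belong to $I$. Then $\sum_Ia_i\ge\frac54$, so $I^*=I\cap A(F^*)$ has at least two elements. Comparison with $m_{I,V}$ gives $\sum e^I_k(m)a_k\le2C/H<1/(4n)$. Hence $e^I_k(m)=0$ on $A(F^*)$, which finishes (1). Lemma~\ref{lem:nef} now gives $m\in B_{I^*,F^*}$. All elements of this set belong to $I$ at $x$, and $h-h^0$ is constant on it. So Definition~\ref{def:fan} is satisfied with $F^*$ and $\nabla\psi(x)$.

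(3) At $x\in\overline{O_m}\setminus O_m$, at most one $i\in A(m)$ has $a_i>0$. By \eqref{eq:poles}, the indices $i\in I\setminus A(m)$ have $e^I_i(m)\ge1$. So $y_m(x)\le C-H/2<0$. It follows that $K_m$ is closed in $\Delta$. Thus a monomial dominant at a point $x'$ near $x$ is dominant at $x$. If $m$ lies in a saturated group of $\sigma(x)$, then $y_m(x')>0$, so this group contains a saturated group of $\sigma(x')$.

(4) Let $\sigma=(\tau,\Theta)$. Suppose that for a sequence $\delta\to0$ some fixed $m\notin\tau$ is dominant at points $x\in\sigma$ converging to $x_\infty$. We may assume that $A^\delta(x)\subset A(x_\infty)$ and that $A^\delta(x)$ contains a fixed pair $i,j\in A(m)$. Apply Lemma~\ref{lem:cell} to the face of $\sigma$ containing $x_\infty$ in its relative interior. The block of $i,j$ corresponds to a saturated group, which contains some $m'$ with $t_{m'}(x_\infty)\ge1/n$. By the same lemma, $m'$ is a rival of $m$ at $x$, and $e^{ij}_k(m')=0$ on $A(x_\infty)$. Then \eqref{eq:y} and Lemma~\ref{lem:psi0} give
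\[
y_{m'}(x)-y_m(x)\ge y^0_{m'}(x)-y^0_m(x)>0
\]
far along the sequence, a contradiction.

So for small $\delta$ only elements of $\tau$ are dominant on $\sigma$. By (1) and Lemma~\ref{lem:cell}, each group in $\Theta$ then contains a saturated group of $\sigma(x)$.

(5) If $x,x'$ are two such points, then $\nabla\psi(x)-\nabla\psi(x')$ is orthogonal to $\sigma$, hence to $x-x'$. Strict convexity gives $x=x'$.

For existence, suppose $\sigma(x)$ is a proper face of $\sigma$ for all $x\in\sigma$. Take a fine triangulation of $\sigma$, send each of its vertices $x$ to a point of $\sigma(x)$, and extend linearly. By (3) and the Lebesgue number lemma, this map takes values in $\partial\sigma$. By (4) it preserves each face, so its restriction to $\partial\sigma$ is homotopic to the identity. This is impossible. Hence $\sigma(x)=\sigma$ for some $x\in\sigma$, and $x\in\sigma^\circ$ by (4).
\end{proof}

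\section{Weinstein structure on the complement of a centered smoothing}\label{s:wein}

For a cell $\sigma=(\tau,\Theta)$, let $T_\sigma$ be the image of $\tau^\perp$ in $T^n/T_{E_\sigma}$, and put $\Lambda_\sigma=\sigma^\circ\times T_\sigma\subset M_{E_\sigma}$. By Lemma~\ref{lem:cell}, $T_\sigma$ is given by the conditions that $e^{i\la m,\theta\ra}$ equals one on each unsaturated group and is constant on each saturated group. So it is a finite union of tori of dimension $\dim E_\sigma-\dim\sigma$, and $\Lambda_\sigma$ is Lagrangian in $M_{E_\sigma}$. The compact set $\Lambda=\bigcup_\tau(|\tau|\cap\Delta)\times\tau^\perp$ is the disjoint union of the $\Lambda_\sigma$.

\begin{theorem}\label{thm:wein}
Let $\cS$ be smoothable and let $\Delta$ be $\cS$-centered at the origin. There is an $\cS$-smoothing $D$, equal to the total toric divisor outside any prescribed neighborhood of the smoothed crossings, with the following property. On $M\setminus D$ there are a primitive $\lambda$ of $\omega$ and an exhausting Morse--Bott function $\phi$ such that:
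\begin{enumerate}
\item all sufficiently large sublevel sets of $\phi$ are Weinstein domains with skeleton $\Lambda$;
\item the critical set consists of one manifold $C_\sigma\cong T_\sigma$ for each cell $\sigma$, with index $\dim\sigma$ and stable manifold $\Lambda_\sigma$;
\item near $C_{\{0\}}=\mu^{-1}(0)$, $\lambda$ is the canonical form $\la x,d\theta\ra$ of $T^*T^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep each monomial only near the set where it is dominant, and work with $J_{R\psi}$ for large $R$. Step 1 describes the limit $R\to\infty$. Steps 2 and 3 deduce that the divisor is a smoothing and that the Liouville field is gradient-like. Steps 4 to 6 find the handles.

Choose $\chi_m\ge0$ with compact support in $O_m$ and equal to one near $K_m$. By Proposition~\ref{prop:dom}(2)--(4), we may take the supports so close to the $K_m$ that:
\begin{itemize}
\item[(a)] $\supp\chi_m$ misses $|\tau|$ whenever $m\notin\tau\in\Sigma$;
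\item[(b)] on $\supp\chi_m\cap\supp\chi_{m'}$, the two monomials are rivals if and only if $A(m)\cap A(m')\ne\emptyset$.
\end{itemize}
Let $D$ be the image in $M$ of the zero set of the section
\[
f=1+\sum_{m\in B}\chi_me^{Ry_m}z^m
\]
of $\mathcal L$. It differs from the total toric divisor only over $\bigcup O_m$, and $\delta$ is arbitrarily small.

Write $f_I$ for $f$ on the sheet of $\tU$ given by the block $I$. Over the interior of $\Delta$, holomorphic coordinates are $u+i\theta$, with $u=\sum\nu_i\log|z_i|+R\nabla\psi$. Define
\[
\alpha=\la x,du+i\,d\theta\ra-\sum_Ic_I\frac{df_I}{f_I},\qquad\lambda=\operatorname{Im}\alpha .
\]
Then $d\lambda=\omega$, and $\operatorname{Re}\alpha=d\phi$ for
\[
\phi=\sum_i\big(\tfrac12\ell_i-c_i\log|z_i|\big)+R\big(\la x,\nabla\psi\ra-\psi\big)-\sum_Ic_I\log|f_I| .
\]
Since $c_i=c_I$ for $i\in I$, the singularities along the $D_i$ cancel; see \eqref{eq:alpha} below. So $\alpha$ and $\phi$ are smooth on $M\setminus D$. Since $c_I>0$, the function $\phi$ tends to $+\infty$ along $D$.

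To compare $D$ with Definition~\ref{def:smoothing}, we include $f$ in a family. Choose $\chi'_m$ compactly supported in $O_m$, equal to one near $K_m$ and near all $F_{ij}$ with $m\in B_{ij}$. For $t\in[0,1]$, $b\in[1,2]^B$ and $\epsilon\in(0,1]$, consider
\begin{equation}\label{eq:family}
1+\epsilon\sum_m\big((1-t)\chi_m+tb_m\chi'_m\big)e^{Ry_m}z^m .
\end{equation}

\medskip\noindent\textbf{Step 1: the tropical limit.}
Take any sequence of sections \eqref{eq:family} with $R\to\infty$, and points $q\to q_\infty$. We pass to subsequences freely, and call a quantity \emph{negligible} if it is $O(e^{-\eta R})$ for some $\eta>0$. Put $x_\infty=\mu(q_\infty)$ and $A=A(x_\infty)$. Choose a vertex $V\in F_A$ and put $A'=A(V)\setminus A$. In this step blocks and dominance refer to $x_\infty$.

In the Darboux chart at $V$, holomorphic coordinates are
\[
X_i=z_i\exp\big(\partial_i\Phi(x)-\partial_i\Phi(\mu(q))\big),\qquad\Phi=R\psi+\tfrac12\sum_{l\notin A(V)}\ell_l\log\ell_l ,
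\]
where $\partial_i$ refers to the coordinates $(\ell_i)_{i\in A(V)}$. At $q$ we have $X_i=z_i$. The Jacobian of $z\mapsto X$ at $q$ has entries $O(R)$. Its determinant is $\det(1+2\operatorname{diag}(\ell_i)\Hess\Phi)\ge1$. Hence at $q$ the Euclidean norm in the $z_i$, the Euclidean norm in the $X_i$, and the K\"ahler norm agree up to factors polynomial in $R$. We take limits of covectors in the frame $dX_i,d\bar X_i$.

For a block $I$ of $A^\delta(x_\infty)$, put $X^I=\prod_{j\in I\cap A}X_j$. The section is represented on this sheet by the smooth function $g_I=X^If_I$, and
\begin{equation}\label{eq:alpha}
\alpha=\sum_{j\in A}\ell_j\frac{dX_j}{X_j}+\sum_{i\in A'}\la x,\nu_i\ra\frac{dX_i}{X_i}-\sum_Ic_I\frac{dg_I}{g_I}.
\end{equation}
The first sum is smooth, and equals $\frac12\sum_{j\in A}\bar X_j\,dX_j$ at $q$. So at $q$ the first two sums together converge to $\xi_0=\sum_{i\in A'}\la x_\infty,\nu_i\ra\,dX_i/X_i$.

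By Proposition~\ref{prop:dom}(1), discarding the nondominant monomials from $g_I$ leaves
\[
P_I=X^I+\sum_m\beta_m\hat X^m,\qquad\hat X^m=\prod_{i\in A'}X_i^{\la m,\nu_i\ra}.
\]
Here $m$ runs over the dominant monomials belonging to $I$, and $\beta_m$ is a positive constant comparable to $\epsilon e^{Ry_m(\mu(q))}$. Put $N_I=|X^I(q)|+|dX^I(q)|+\sum\beta_m$.

The $1$-jet of $(g_I-P_I)/N_I$ at $q$ is negligible. Indeed, if $I$ has a dominant monomial, then every discarded monomial has strictly smaller $y_m(x_\infty)$. If it has none, then all its monomials have $y_m(x_\infty)<0$. In that case $|I\cap A|\le1$ by Proposition~\ref{prop:dom}(1), so $N_I\ge1$.

Let $w_I$, $\xi'_I$ and $w_m$ be the limits at $q$ of $X^I/N_I$, $dX^I/N_I$ and $\beta_m\hat X^m/N_I$. For each $I$ they do not all vanish. If there is some $j\in I\cap A$, then $|X^I|\le|X_j||dX^I|$, so $w_I=0$. The value and the differential of $g_I/N_I$ converge to
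\[
p_I=w_I+\sum_mw_m,\qquad\xi_I=\xi'_I+\sum_mw_m\sum_{i\in A'}\la m,\nu_i\ra\frac{dX_i}{X_i}.
\]

Suppose that numbers $\zeta_0,\zeta_I$ satisfy
\begin{equation}\label{eq:relation}
\zeta_Ip_I=c_I\zeta_0\ \text{ for all }I,\qquad\zeta_0\xi_0=\sum_I\zeta_I\xi_I .
\end{equation}
The $dX_j$-components with $j\in A$ give $\zeta_I\xi'_I=0$. Moreover,
\begin{equation}\label{eq:span}
\zeta_0x_\infty=\sum_I\zeta_I\sum_mw_m\,m .
\end{equation}
To see this, pair both sides with the basis $(\nu_i)_{i\in A(V)}$. For $i\in A'$ we get the $dX_i$-component of \eqref{eq:relation}. For $j\in I\cap A$ we get $-c_I\zeta_0=-\zeta_Ip_I$.

If $\zeta_0=0$, then all $\zeta_Iw_m$ vanish, because the dominant monomials are linearly independent. Then $\zeta_Iw_I=\zeta_Ip_I=0$ as well. We conclude that \emph{a solution of \eqref{eq:relation} with $\zeta_0=0$ is zero.}

\medskip\noindent\textbf{Step 2: $D$ is an $\cS$-smoothing.}
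We claim that for large $R$ all sections \eqref{eq:family} are positive. Otherwise there is a sequence as in Step 1 along which \eqref{eq:pos} fails for a combination $\sum\zeta_I\,dg_I/N_I$, with $\max|\zeta_I|=1$ and $\zeta_Ig_I(q)=0$. Up to a negligible error, this combination is a $(1,0)$-covector. Its limit is nonzero by Step 1. The norms differ only by polynomial factors, so \eqref{eq:pos} holds far along the sequence, a contradiction.

Given such an $R$, choose $b$ generic and increase $t$ to one. The sum in \eqref{eq:family} is then a smoothing datum by Proposition~\ref{prop:smoothing}(1). Now decrease $\epsilon$. By Lemma~\ref{lem:pos}, this is an isotopy from $D$ to a divisor $Y_\epsilon$. From now on $t=0$ and $\epsilon=1$.

\medskip\noindent\textbf{Step 3: the Liouville field is gradient-like.}
Near $x_\sigma$, where $\sigma=(\tau,\Theta)$, we have $\chi_m=1$ for $m\in\tau$ and $\chi_m=0$ otherwise. So $\alpha^{0,1}=0$ over any sufficiently small open neighborhood $\Omega$ of the finite set $\{x_\sigma\}$. Fix such an $\Omega$. We claim that for large $R$,
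\[
|\alpha^{0,1}|<\tfrac12|\alpha^{1,0}|\qquad\text{on }M\setminus(D\cup\mu^{-1}(\Omega)).
\]

Suppose this fails along a sequence. Put
\[
\varpi=\min\Big(1,\ \min_I\frac{|g_I(q)|}{N_I}\Big),\qquad\zeta_0=\lim\varpi,\qquad\zeta_I=\lim\frac{c_I\varpi N_I}{g_I(q)} .
\]
These limits are not all zero, and $\zeta_Ip_I=c_I\zeta_0$. By \eqref{eq:alpha}, up to a negligible error $\varpi\alpha$ is a $(1,0)$-covector converging to $\zeta_0\xi_0-\sum\zeta_I\xi_I$. Since the claimed inequality fails, this limit is zero. Step 1 gives $\zeta_0\ne0$, and \eqref{eq:span} becomes
\[
x_\infty=\sum_Ic_I\sum_m\frac{w_m}{p_I}\,m .
\]
For a saturated group of $\sigma(x_\infty)$ we have $N_I\to\infty$, so $w_I=0$ and $\sum w_m/p_I=1$. Taking real parts, we see that $x_\infty$ lies in the affine span of $\sigma(x_\infty)$. By Proposition~\ref{prop:dom}(5), it is one of the points $x_\sigma$. This contradicts $x_\infty\notin\Omega$.

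Thus \eqref{eq:giroux} holds on $M\setminus D$, and all zeros of $\alpha$ lie over $\Omega$.

\medskip\noindent\textbf{Step 4: the flow along $\Lambda$.}
Fix $\sigma=(\tau,\Theta)$ and put $E=E_\sigma$. By (a) and (b), over a neighborhood of $\sigma^\circ$ the functions $f_I$ other than $1$ are among
\[
f_\gamma=1+\sum_{m\in\gamma}\rho_me^{i\la m,\theta\ra},\qquad\rho_m=\chi_me^{Ry_m}|z^m|,
\]
with one function for each group $\gamma$ of $\tau$. By Lemma~\ref{lem:cell}, $\rho_m$ is smooth there if $\gamma$ is unsaturated. If $\gamma$ is saturated and corresponds to the block $I$ of $E$, then $\hat\rho_m=\rho_m\prod_{j\in I}|z_j|$ is smooth. By Proposition~\ref{prop:dom}(4), $\sum_\gamma\hat\rho_m>0$ on $\sigma^\circ$. In particular $\Lambda_\sigma$ is disjoint from $D$.

Near $\Lambda_\sigma$, define $\alpha'$ in the same way as $\alpha$, but with the term $1$ removed from each saturated $f_\gamma$. Then $\alpha'$ is $T_E$-invariant, and
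\begin{equation}\label{eq:error}
\alpha'-\alpha=\sum_{\gamma\in\Theta}c_I\,d\log\Big(1+\frac1{f_\gamma-1}\Big).
\end{equation}
Here $1/(f_\gamma-1)$ is a smooth multiple of $\prod_{j\in I}z_j$, and $|I|\ge2$. So $\alpha=\alpha'$ at points of $M_E$. By invariance, $Z$ is tangent to $M_E$ there.

When $\theta\in\tau^\perp$, all the terms of $f_\gamma$ are real and nonnegative. Hence at points of $\Lambda_\sigma$ the restriction of $\lambda$ to $TM_E$ is $\la x-\pi(x),d\theta\ra$, where
\[
\pi(x)=\sum_{\gamma\notin\Theta}\frac{\sum_{m\in\gamma}c(m)\rho_m\,m}{1+\sum_{m\in\gamma}\rho_m}
+\sum_{\gamma\in\Theta}\frac{\sum_{m\in\gamma}c(m)\hat\rho_m\,m}{\sum_{m\in\gamma}\hat\rho_m}\ \in\ \sigma .
\]
Thus $Z$ is tangent to $\Lambda_\sigma$, with flow
\begin{equation}\label{eq:flow}
\dot x=x-\pi(x),\qquad\dot\theta=0 .
\end{equation}
The frontier of $\Lambda_\sigma$ lies in the strata of the proper faces of $\sigma$. By induction on $\dim\sigma$ and uniqueness of trajectories, each $\Lambda_\sigma$ is invariant for all time.

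\medskip\noindent\textbf{Step 5: the critical manifolds.}
Let $q$ be a zero of $\alpha$ with $x=\mu(q)$ in a small fixed neighborhood of $x_\sigma$. For $m\in\gamma$, the function $w_m=\rho_me^{i\la m,\theta\ra}/f_\gamma$ is smooth near $q$. Evaluating $\alpha$ on the generators of the torus action gives $x=\sum c(m)w_m\,m$. So the $w_m$ are real and close to $t_m(x_\sigma)>0$.

Let $\gamma$ be saturated, with block $I$. For $j\in I$ we get $\ell_j(x)=c_I(1-\sum_\gamma w_m)=c_I/f_\gamma$. Call this common value $\ell$. Near $x_\sigma$ we have $\hat\rho_m\ge e^{\eta R}$ for some $\eta>0$, so
\[
\ell=c_I\frac{w_m}{\hat\rho_m}\prod_{j\in I}|z_j|\le C'e^{-\eta R}\,\ell^{|I|/2}.
\]
For large $R$ this forces $\ell=0$, so $x\in\sigma^\circ$. The $w_m$ are positive, as is $1/f_\gamma=1-\sum_\gamma w_m$ for unsaturated $\gamma$. Therefore $q\in\Lambda_\sigma$.

By \eqref{eq:flow}, it remains to solve $x=\pi(x)$ on $\sigma$. This says that $\rho_m=t_m/(1-\sum_\gamma t_{m'})$ in unsaturated groups, and that $\hat\rho_m/\hat\rho_{m'}=t_m/t_{m'}$ in saturated groups. Taking logarithms and dividing by $R$ gives
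\[
\big(\nabla\psi(x)-\nabla\psi(x_\sigma)\big)\big|_{T\sigma}=R^{-1}\Xi(x),
\]
where $\Xi$ is smooth near $x_\sigma$ and independent of $R$. The left side is a local diffeomorphism. So for large $R$ there is a unique solution $x_\sigma^R$ in a fixed neighborhood of $x_\sigma$, and $x^R_\sigma\to x_\sigma$. Taking $\Omega$ small in Step 3, we conclude that the critical set of $\phi$ is the union of the manifolds $C_\sigma=\{x^R_\sigma\}\times T_\sigma$.

Near $C_\sigma$ we have $Z=\nabla\phi$, so at a point of $C_\sigma$ the linearization $DZ$ is the Hessian of $\phi$. The Liouville condition gives $J\,DZ+DZ\,J=J$. Thus $J$ takes an eigenvector with eigenvalue $\kappa$ to one with eigenvalue $1-\kappa$.

On $T\Lambda_\sigma$, the operator $DZ$ is zero along $T_\sigma$ and is $1-D\pi$ along $\sigma$. Differentiating $\pi$ at $x_\sigma^R$ shows that
\[
R^{-1}D\pi\longrightarrow\Gamma\,\Hess\psi(x_\sigma).
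\]
Here $\Gamma$ is a positive combination of covariance matrices, one for each group $\gamma$. They are those of the distributions that give mass $t_m(x_\sigma)$ to $m\in\gamma$ and the remaining mass to $0$. So $\Gamma$ is positive semidefinite with image $T\sigma$, and the limit has positive eigenvalues on $T\sigma$. For large $R$, $DZ$ is therefore negative definite along $\sigma$. It follows that its eigenvalues on $J\,T\Lambda_\sigma$ are at least one. This accounts for $TM_E$.

The normal space of $M_E$ is a sum of complex lines with independent $T_E$-weights. By symmetry, the linearization of the Liouville field of $\alpha'$ is a real scalar on each line, and this scalar must be $\frac12$. The metric on these lines is the standard one in the $z_j$. So by \eqref{eq:error}, $DZ=\frac12+O(e^{-\eta R})$ on the normal space. Hence $C_\sigma$ is Morse--Bott of index $\dim\sigma$.

\medskip\noindent\textbf{Step 6: the skeleton.}
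The stable manifold of $C_\sigma$ has the same dimension as $\Lambda_\sigma$, and it contains a neighborhood of $C_\sigma$ in $\Lambda_\sigma$. So the local stable manifold agrees with $\Lambda_\sigma$ near $C_\sigma$. By invariance, the whole stable manifold lies in $\Lambda_\sigma$.

Conversely, a trajectory in $\Lambda_\sigma$ stays in the compact set $\Lambda$, so it converges to some $C_{\sigma'}$. It then lies in $\Lambda_{\sigma'}$, which gives $\sigma'=\sigma$. This proves (1) and (2). Finally, (3) holds because all $\chi_m$ vanish near the origin.
\end{proof}

\section{Non-centered polytopes and the convexity obstruction}\label{s:obs}

The coefficients in the next theorem are, up to normalization, the wrapping numbers of \cite{Mc}. The boundary of $W$ is arbitrary, so we detect their signs with a holomorphic disk. Its boundary lies on a small Lagrangian torus whose periods are chosen to exclude bubbling.

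\begin{theorem}\label{thm:obs}
Let $D$ be a divisor with components $Y_1,\dots,Y_r$ in a closed symplectic manifold $(M^{2n},\omega)$. There is a compact set $K\subset M\setminus D$ with the following property. If $K$ lies in the interior of a Liouville domain $W\subset M\setminus D$, then $[\omega]$ is Poincar\'e dual to $\sum\kappa_k[Y_k]$ with all $\kappa_k>0$.
\end{theorem}

\begin{proof}
At a smooth point of $D$ on each component, choose a small Darboux ball in which $D=\{z_1=0\}$. Choose a tame $J_0$ that makes the sheets complex and is standard in these balls. This is possible by interpolating the maps $\beta$ of Lemma~\ref{lem:pos}. By monotonicity there is $\varepsilon>0$ such that:
\begin{itemize}
\item every nonconstant $J_0$-holomorphic sphere has area greater than $2\varepsilon$;
\item for $\varepsilon\le a\le b\le2\varepsilon$, each ball contains the torus
\[
L_{a,b}=\{\pi|z_1|^2=a,\ \pi|z_2|^2=\dots=\pi|z_n|^2=b\},
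\]
and every $J_0$-holomorphic disk of area at most $2\varepsilon$ with boundary on that torus.
\end{itemize}
Let $K$ be the complement of an open regular neighborhood of $D$ that misses all these tori.

Let $(W,\lambda)$ be as in the statement. Since $K$ is a deformation retract of $M\setminus D$, the form $\omega$ has a primitive on $M\setminus D$ with the same periods as $\lambda$ on $K$. This lifts $[\omega]$ to $H^2(M,M\setminus D;\R)\cong\bigoplus\R[Y_k]$. So there are numbers $\kappa_k$ such that
\begin{equation}\label{eq:area}
\int_S\omega=\int_{\partial S}\lambda+\sum_k\kappa_k\,S\cdot Y_k
\end{equation}
for every $2$-chain $S$ with boundary in $K$. In particular $[\omega]$ is dual to $\sum\kappa_k[Y_k]$.

Suppose $\kappa_1\le0$. We can choose $\varepsilon\le a\le b\le2\varepsilon$ with $a-\kappa_1\in b\Z$. If $|\kappa_1|\le\varepsilon$, take $b=2\varepsilon$ and $a=b+\kappa_1$. Otherwise take $a=b=|\kappa_1|/\lfloor|\kappa_1|/\varepsilon\rfloor$. Let $L=L_{a,b}$ in the ball on $Y_1$. By \eqref{eq:area}, all periods of $\lambda$ on $L$ lie in $b\Z$.

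Let $\beta\in\pi_2(M,L)$ be the class of a disk in the $z_1$-direction. It has area $a$ and Maslov index two. Its intersection number is one with $Y_1$ and zero with the other components. Let $\mathcal J$ be the connected space of tame almost complex structures equal to $J_0$ at the points of $D$. We claim that $\beta$ has a $J$-holomorphic representative for each $J\in\mathcal J$.

For such $J$, a connected holomorphic curve not contained in $D$ meets the sheets in isolated points. Each has positive index, equal to one exactly at transverse intersections \cite[Section 7]{CM}. Consider a stable $J$-holomorphic disk in class $\beta$. A sphere component inside $D$ is $J_0$-holomorphic of area at most $2\varepsilon$, so it is constant. The nonconstant components therefore have nonnegative intersection numbers with the $Y_k$, adding up to $(1,0,\dots,0)$. By \eqref{eq:area}, a nonconstant sphere would have area $0$ or $\kappa_1\le0$, so there is none. If there were two nonconstant disks, one would miss $D$. Its area would be a positive multiple of $b$, and also less than $a$, which is impossible.

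By Gromov compactness \cite{Fr}, the moduli space of disks in class $\beta$ is therefore compact over any compact family in $\mathcal J$. Each such disk meets $D$ once and transversely. So it has an injective point on $D$, and hence injective points nearby off $D$. Transversality can thus be achieved within $\mathcal J$ \cite[Chapter 3]{MS}. For $J_0$ the disks lie in the Darboux ball. They are then the standard disks, which are regular \cite{CO}, and exactly one passes through each point of $L$. A structure $J$ with no disks would be regular, and a generic path from $J_0$ to $J$ would give a compact $1$-manifold with one boundary point. This proves the claim.

We finish with the integrated maximum principle, as in \cite{AS}. Choose a Liouville collar of $\partial W$ disjoint from $K$, with radial coordinate $\varrho$. Choose $J\in\mathcal J$ with $\lambda\circ J=d\varrho$ on the collar, and a $J$-holomorphic disk $u$ in class $\beta$. Shrink $W$ slightly along the collar so that $u$ is transverse to $\partial W$, and put $S=u^{-1}(W)$. Along $u^{-1}(\partial W)$, if $\mathbf n$ is the outward normal of $S$, then $i\mathbf n$ orients $\partial S$ and
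\[
\lambda(du(i\mathbf n))=d\varrho(du(\mathbf n))\ge0 .
\]
The disk meets $D$, so it has positive area outside $W$. Stokes' theorem and \eqref{eq:area} give
\[
a>\int_Su^*\omega\ge\int_{\partial\beta}\lambda=a-\kappa_1 .
\]
This contradicts $\kappa_1\le0$. The same argument applies to each component.
\end{proof}

\begin{theorem}\label{thm:iff}
Let $D$ be any $\cS$-smoothing of the total toric divisor of $(M^{2n},\omega)$. The following are equivalent.
\begin{enumerate}
\item $\Delta$ is $\cS$-centered.
\item $D$ has arbitrarily small neighborhoods $N$ such that $(M\setminus N,\omega)$ is a Weinstein domain.
\item $D$ has arbitrarily small neighborhoods $N$ such that $(M\setminus N,\omega)$ is a Liouville domain.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) says that every compact subset of $M\setminus D$ lies in a Weinstein domain in $M\setminus D$. By Propositions~\ref{prop:moser} and~\ref{prop:smoothing}, it does not depend on the choice of $\cS$-smoothing. So Theorem~\ref{thm:wein} shows that (1) implies (2). Clearly (2) implies (3).

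Assume (3). By Theorem~\ref{thm:obs} and Proposition~\ref{prop:smoothing}(3), $[\omega]$ is dual to $\sum\kappa_i[D_i]$, where $\kappa_i>0$ and $\kappa_i=\kappa_j$ for $F_{ij}\in\cS$. It is also dual to $2\pi\sum c_i[D_i]$. The linear relations among the $[D_i]$ are exactly $\sum\la p,\nu_i\ra[D_i]=0$ for $p\in\R^n$. Hence $\kappa_i=2\pi\ell_i(p)$ for some $p$, and this $p$ is a center.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Toric 4-manifolds}
Near a smoothed node, the divisor of \cite[Section 4.1]{A+} has the form $z_1z_2=g(|z_1|^2-|z_2|^2)$. Here $g\ge0$ has compact support and is a positive constant near zero. Replacing $g$ by $\epsilon g$ keeps the surface symplectic, since it is invariant under the Hamiltonian flow of $|z_1|^2-|z_2|^2$ and this function has no critical points on it. So this divisor is an $\cS$-smoothing, and Theorem~\ref{thm:iff} gives the converse of their theorem. In particular, cases (iii) and (iv) of \cite[Section 6.1]{A+} never have Liouville complements to small neighborhoods.

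In the centered case, $\Sigma$ consists of the origin and the rays from it through the smoothed vertices. The skeleton is the central torus with one disk over each segment from the center to a smoothed vertex. The boundary of this disk has the slope that \cite{A+} assign to the vertex. In their decomposition it is the core of one $2$-handle. In ours it is the union of the cores of a $0$-handle and of a circle of $1$-handles.

\subsection{Smooth anticanonical hypersurfaces}

\begin{cor}\label{cor:fano}
Let $M$ be a toric Fano manifold with a monotone toric K\"ahler form, and let $Y\subset M$ be a smooth anticanonical hypersurface. Then $M\setminus Y$ is symplectomorphic to the manifold $M\setminus D$ of Theorem~\ref{thm:wein}, where $\Sigma$ is the fan over a triangulation of the union of the ridges of $\Delta$. The resulting Weinstein domain is Liouville homotopic to the Stein domain of the affine variety $M\setminus Y$.
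\end{cor}

\begin{proof}
Let $\cS$ consist of all ridges, and normalize so that all $c_i=1$. Then $m_{I,V}=V$, so $\cS$ is smoothable. Definition~\ref{def:fan} gives the regular triangulation of each ridge determined by $h^0$.

Here $\tU\subset M$ and $\mathcal L$ is the anticanonical bundle, which has no base points. A generic holomorphic section $s$, cut off away from the toric divisor, is a smoothing datum. For small $\epsilon$ the cutoff can be removed linearly without changing the zero set of $1+\epsilon s$. Smooth members of a linear system are isotopic, so $Y$ is an $\cS$-smoothing and Proposition~\ref{prop:moser} applies.

All the isotopies used consist of zero sets of positive sections, so our formulas define $\alpha=d\phi+i\lambda$ along them. Positivity gives $|\alpha^{0,1}|<|\alpha^{1,0}|$ near the divisor, uniformly in the parameter. Large sublevel sets of $\phi$ therefore form a Liouville homotopy. At the holomorphic end, $\phi$ is minus the logarithm of the norm of a defining section of $Y$ in a positively curved metric. This gives the usual Stein structure.
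\end{proof}

\begin{example}
For a hypersurface of degree $n+1$ in $\CP^n$, the fan consists of all sets of at most $n-1$ vertices of the simplex. A set of $k\ge1$ vertices contributes two cells. The face it spans gives $(n+1)^{k-1}$ critical points of index $k-1$. The cone on that face gives $(n+1)^{k-1}$ critical tori $T^{n-k}$ of index $k$. The Euler characteristic of the complement is therefore
\[
\sum_{k=1}^{n-1}(-1)^{k-1}\binom{n+1}{k}(n+1)^{k-1}.
\]
For $n=2,3,4$ this is $3$, $-20$ and $205$. These values agree with the Euler characteristics $0$, $24$ and $-200$ of the cubic curve, the quartic surface and the quintic threefold.
\end{example}

\subsection{Partial smoothings}

\begin{example}
Let $\cS=\{F_{ij}\}$. It is smoothable exactly when the determinant of the normal bundle of $D_i\cap D_j$ is nef. Every polytope is centered with respect to a single ridge. So the complement is then Weinstein for every toric symplectic form.
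\end{example}

\begin{example}
Let $M=\CP^2\times\CP^1$, with lines in the two factors of areas $2\pi a$ and $2\pi b$. Then $\ell_1+\ell_2+\ell_3=a$ and $\ell_4+\ell_5=b$. Smooth all crossings among $D_1,\dots,D_4$. This gives a hypersurface of bidegree $(3,1)$ together with $D_5$. The equations $\ell_1=\dots=\ell_4$ have a unique solution, at which $\ell_5=b-a/3$. So $\omega$ is exact on the complement for all $a$ and $b$, but the complement is exhausted by Weinstein domains if and only if $3b>a$.
\end{example}

\end{document}
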